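\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Test}{\mathscr{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{$(v,A)$-representability of densities and currents in any dimension\\ at zero and elevated temperatures}
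\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sutter \textit{et al.} obtained $v$-representability on the one-dimensional torus by choosing a topology in which the universal functional is locally bounded. We use this idea to solve the ensemble representability problem of current-density-functional theory with distributional potentials. Take the density and the paramagnetic current of any fermionic state of finite kinetic energy, with the density locally bounded away from zero. Then there are a scalar and a vector potential that reproduce both in a ground-state ensemble. This holds in every dimension, including all of $\R^3$, and with or without Coulomb repulsion. On bounded domains it also holds for Gibbs states. For Lipschitz data on the torus the ground-state potentials are form bounded, and for smooth data the wave functions lie in $H^s$ for all $s<2$. An explicit example shows that distributional vector potentials beyond the reach of the KLMN theorem cannot be avoided.
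\end{abstract}

\section{Introduction}\label{sec:intro}

Current-density-functional theory (CDFT) was introduced by Vignale and Rasolt~\cite{VR87,VR88}. It describes electrons in a magnetic field by their density $\rho$ and their paramagnetic current $j$. Its Kohn--Sham scheme replaces the interacting system by a non-interacting one with the same pair $(\rho,j)$, and so presupposes a scalar potential $v$ and a vector potential $A$ that produce this pair. To decide when such potentials exist is the $(v,A)$-representability problem. See Ref.~\cite{review} for a review of the density-potential mapping with magnetic fields.

The weaker question of whether a pair comes from any state at all ($N$-representability) was studied by Lieb and Schrader~\cite{LS} and by Tellgren, Kvaal and Helgaker~\cite{TKH}. In the variable $u=v+\frac12|A|^2$ the theory has a convex formulation~\cite{Tellgren12} like that of Lieb~\cite{Lieb83}. Its universal functional is lower semi-continuous~\cite{Kvaal21}, and potentials exist after Moreau--Yosida regularization~\cite{Laestadius19}. These results do not provide potentials for a prescribed pair. In fact, Taut, Machon and Eschrig~\cite{Taut} found states of a two-electron quantum dot that no non-interacting pure ground state reproduces. With ensembles, representability is understood for finite-dimensional Hilbert spaces~\cite{Wang}. We know of no result for general pairs in the continuum in dimension $d\geq2$, where the current can have vorticity.

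More is known when only the density is prescribed. Chayes, Chayes and Ruskai~\cite{CCR} treated lattices. On the one-dimensional torus, Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz represented every strictly positive $H^1$ density by a potential in $H^{-1}$, first for ground states~\cite{Sutter24} and then for Gibbs states~\cite{Sutter25}. Higher dimensions are described as largely open in Ref.~\cite{LLO}, and a recent example~\cite{OpenAI} shows that $L^{3/2}+L^\infty$ does not contain a Kohn--Sham potential for every molecule. At positive temperature, the one-particle question is the isothermal moment problem of Degond and Ringhofer~\cite{DR}. M\'ehats and Pinaud~\cite{MP} solved it for the density in one dimension, and Duboscq and Pinaud~\cite{DP} constructed constrained minimizers in higher dimensions.

We take the central idea of Refs.~\cite{Sutter24,Sutter25} as our starting point. One refines the topology until the universal functional is bounded near the given data, and accepts that its subgradients are then distributions. Two obstacles arise for currents. First, the vorticity cannot be changed by a phase factor. We change it by complex conjugation and a tensor square (Lemma~\ref{lem:complete}), which requires no regularity of $j$. Second, the resulting potentials can be as strong as the kinetic energy, so the KLMN theorem does not apply to them. In its place we derive a continuity property from the optimality of the state (Theorem~\ref{th:cont}). The outcome is the following.

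\medskip
\noindent\fbox{\parbox{0.975\textwidth}{
\begin{theorem}\label{th:main}
Let $\Omega$ be an open subset of $\R^d$ or of the torus $\T^d$, and let the interaction $W$ satisfy Eq.~\eqref{eq:KLMN}. Let the temperature be $T=0$, or let $T>0$ and $\Omega$ be bounded. Suppose that $(\rho,j)$ comes from an $N$-fermion state of finite kinetic energy on $\Omega$ and that $\rho$ is bounded away from zero on compact subsets of $\Omega$. Then there are real distributions
\begin{equation}\label{eq:class}
u,\ A_1,\dots,A_d\in L^1_{\rm loc}(\Omega)+H^{-1}_{\rm loc}(\Omega),
\end{equation}
with $\dv A$ in the same space, such that $(\rho,j)$ is the pair of a ground-state ensemble ($T=0$) or of the Gibbs state ($T>0$) of the self-adjoint Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{i=1}^N\Bigl(-\tfrac12\Delta-\tfrac{\ii}{2}(A\cdot\nabla+\nabla\cdot A)+u\Bigr)_{x_i}+W
\end{equation}
defined in Section~\ref{sec:setting}. Each occupied eigenstate is a limit of test functions both in $H^1$ and in the form norm.

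Suppose in addition that $\Omega=\T^d$, $T=0$, and $W$ is as in Eq.~\eqref{eq:pair}. If $\rho$ and $j$ are Lipschitz, the energy form is bounded on $H^1$. If they are smooth, the occupied states lie in $H^s$ for all $s<2$.
\end{theorem}}}
\medskip

Thus, for positive densities, ensemble $N$-representability already implies representability by potentials. Section~\ref{sec:setting} fixes the states and Hamiltonians and Section~\ref{sec:F} the universal functional. We then find a subgradient (Section~\ref{sec:subdiff}), show that it is given by distributions (Section~\ref{sec:cont}), and identify the constrained minimizer as their equilibrium state (Section~\ref{sec:states}). Regular data are the subject of Section~\ref{sec:regular}. Section~\ref{sec:example} contains the example, and Section~\ref{sec:spin} adds spin densities and spin currents. The proof of Theorem~\ref{th:main} is assembled in Section~\ref{sec:summary}.

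\begin{table}[ht]
\centering
\caption{Notation}
\begin{tabular}{ll}
\toprule
Symbol & Description\\
\midrule
$\W$, $\Test$ & antisymmetric wave functions in $H^1_0$ and in $C_c^\infty$\\
$b(\psi)$, $b(\Gamma)$ & density-current pair, Eq.~\eqref{eq:b}\\
$b_0=(\rho,j)$ & prescribed pair\\
$\h$ & energy form, Eq.~\eqref{eq:form}\\
$\En$, $F$ & internal free energy and universal functional, Eq.~\eqref{eq:F}\\
$\D$, $\W_\rho$ & amplitudes and wave functions with density at most $C\rho$\\
$\X$ & space of variations of the pair, Eq.~\eqref{eq:X}\\
$\ell$, $V$ & negative subgradient and its quadratic form\\
\bottomrule
\end{tabular}
\end{table}

\section{Magnetic setting}\label{sec:setting}

Let $\T^d=\R^d/\Z^d$ and $\mathcal H=L^2(\Omega;\C^2)^{\wedge N}$. Inner products are antilinear in the first argument. We write $\W$ and $\Test$ for the elements of $\mathcal H$ in $H^1_0(\Omega^N)$ and in $C_c^\infty(\Omega^N)$. The interaction is any symmetric form on $\W$ with
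\begin{equation}\label{eq:KLMN}
|\langle\Psi,W\Psi\rangle|\leq\tfrac a2\|\nabla\Psi\|^2+C\|\Psi\|^2,\qquad a<1 .
\end{equation}
This KLMN condition admits $W=0$ and, for $d\geq2$, the repulsion $1/|x|$. It makes $H_0=-\frac12\Delta+W$ self-adjoint and bounded below with form domain $\W$.

An \emph{amplitude} is a function $\psi\in H^1_0(\Omega;\ell^2)$. Other separable Hilbert spaces are identified with subspaces of $\ell^2$. The density-current pair of $\psi$ is
\begin{equation}\label{eq:b}
b(\psi)=\bigl(|\psi|^2,\ \im\langle\psi,\nabla\psi\rangle\bigr),
\end{equation}
with the pointwise norm and inner product of $\ell^2$. We have $b(\psi\oplus\chi)=b(\psi)+b(\chi)$ and $b(f\psi)=f^2b(\psi)$ for real $f$. Complex conjugation keeps the density and reverses the current.

A \emph{state} is a density matrix $\Gamma=\sum_ip_i|\Psi_i\rangle\langle\Psi_i|$ with $p_i>0$, orthonormal $\Psi_i\in\W$, and $\sum_ip_i\|\nabla\Psi_i\|^2<\infty$. Put $\bPsi=(\sqrt{p_i}\Psi_i)_i$. The amplitude of $\Gamma$ is $\psi(x)=\sqrt N\,\bPsi(x,\cdot)$, where the dot stands for $i$, all spins, and $x_2,\dots,x_N$. Then $b(\Gamma)=b(\psi)=(\rho_\Gamma,j_\Gamma)$ consists of the usual density and paramagnetic current. We use the same notation for single wave functions.

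\begin{lemma}\label{lem:fermi}
For an amplitude $\psi=(\psi_k)$ let $\gamma_\psi=\sum_k|\psi_k\rangle\langle\psi_k|$.
\begin{enumerate}
\item[(i)] If $\gamma_\psi\leq1$ and $\|\psi\|^2=N$, there is a state with pair $b(\psi)$ and kinetic energy $\frac12\|\nabla\psi\|^2$.
\item[(ii)] For every $\psi$ there is an amplitude $\psi'$ with $b(\psi')=b(\psi)$ and $\gamma_{\psi'}\leq\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Coleman's theorem~\cite{Coleman,Lieb81}, every operator $0\leq\gamma\leq1$ of trace $N$ is the one-body density matrix of an $N$-fermion density matrix. Taking all spins up gives (i). For (ii) let $U=\ee^{2\pi\ii x_1}$, where $x_1$ is the first coordinate, and let $\psi'=(2n+1)^{-1/2}\bigoplus_{|k|\leq n}U^k\psi$. The added currents cancel. Moreover,
\[
\Tr\gamma_{\psi'}^2=(2n+1)^{-2}\sum_{k,l}\Tr\{\gamma_\psi U^{k-l}\gamma_\psi U^{l-k}\}\to0\qquad(n\to\infty),
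\]
because $U^m\to0$ weakly and $\gamma_\psi$ is trace class.
\end{proof}

So the pairs of states are exactly the pairs of amplitudes with $\|\psi\|^2=N$. On the torus they include all $\rho,j\in H^1\cap L^\infty$ with $\inf\rho>0$ and $\int\rho=N$. Indeed, for large $n$,
\begin{equation}\label{eq:explicit}
(\rho,j)=b\Bigl(\bigoplus_{k=1}^d\bigoplus_\pm\Bigl(\frac{\rho}{2d}\pm\frac{j_k}{4\pi n}\Bigr)^{1/2}\ee^{\pm2\pi\ii nx_k}\Bigr).
\end{equation}

Real distributions $u$ and $A$ define the energy form
\begin{equation}\label{eq:form}
\h(\Phi)=\langle\Phi,H_0\Phi\rangle+\langle u,\rho_\Phi\rangle+\langle A,j_\Phi\rangle,\qquad\Phi\in\Test .
\end{equation}
Whenever $\h$ is bounded below, it determines a self-adjoint operator by the construction of Simon~\cite{Simon} and of Arendt and ter Elst~\cite{AtE}. Choose $c$ with $\h+c\|\cdot\|^2\geq\|\cdot\|^2$. Let $\mathcal K$ be the completion of $\Test$ in the corresponding form norm, and let $\iota:\mathcal K\to\mathcal H$ extend the inclusion. As $\iota$ has dense range, $\iota\iota^*$ is bounded, positive and injective. The Hamiltonian \eqref{eq:H} is the self-adjoint operator $H=(\iota\iota^*)^{-1}-c$. Its graph consists of the pairs $(\iota\Psi,f)$ with $\Psi\in\mathcal K$ and
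\begin{equation}\label{eq:graph}
\h(\Phi,\Psi)=\langle\Phi,f\rangle\qquad\text{for all }\Phi\in\Test .
\end{equation}
Hence $H$ does not depend on $c$, and every lower bound of $\h$ is a lower bound of $H$. If $\h$ is closable, for instance under the KLMN condition, $H$ is the usual operator of the closed form.

\section{Free energy and universal functional}\label{sec:F}

With the entropy $S(\Gamma)=-\Tr\{\Gamma\log\Gamma\}$, define
\begin{equation}\label{eq:F}
\En(\Gamma)=\Tr\{H_0\Gamma\}-TS(\Gamma),\qquad F(b)=\inf_{b(\Gamma)=b}\En(\Gamma).
\end{equation}
The entropy term is omitted at $T=0$, and $\inf\emptyset=\infty$. Since $\En$ is convex and $b(\Gamma)$ is linear in $\Gamma$, the functional $F$ is convex.

\begin{proposition}\label{prop:min}
The functional $\En$ is finite on states and bounded below. If $b$ is the pair of a state, the infimum defining $F(b)$ is attained.
\end{proposition}

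For $T=0$ on $\R^3$ this is due to Kvaal \textit{et al.}~\cite{Kvaal21}. Appendix~\ref{app:min} gives a proof in our setting. From now on $b_0=(\rho,j)$ is the pair in Theorem~\ref{th:main}, $\Gamma_0$ is a minimizer, and $E=F(b_0)$. By Lemma~\ref{lem:fermi}(ii) we also fix an amplitude $\psi_0$ with $b(\psi_0)=b_0$ and $\gamma_{\psi_0}\leq\frac12$.

\section{Non-empty subdifferential}\label{sec:subdiff}

Let $\D$ be the space of amplitudes for which
\[
\|\chi\|_\rho^2=\|\chi\|_{H^1}^2+\bigl\||\chi|^2/\rho\bigr\|_\infty
\]
is finite, and let $\W_\rho$ consist of the $\Psi\in\W$ whose amplitude lies in $\D$. The local lower bound on $\rho$ gives $\Test\subset\W_\rho$. A sequence \emph{converges dominatedly} if it converges in $H^1$ and its densities are bounded by one fixed multiple of $\rho$.

We will use the following observation twice. Suppose that
\begin{equation}\label{eq:cut}
0\leq\zeta_n\leq1,\qquad\int\rho\,\bigl(|1-\zeta_n|^2+|\nabla\zeta_n|^2\bigr)\to0 .
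\end{equation}
Then for any $H^1$ wave function $\Psi$ with density at most $C\rho$, possibly vector-valued, $\prod_i\zeta_n(x_i)\Psi$ converges dominatedly to $\Psi$. The terms containing $\nabla\zeta_n$ are controlled by Eq.~\eqref{eq:cut}, and the others by Lebesgue's theorem.

One such sequence is $\zeta_n=s_n/\sqrt\rho$, where $s_n=\min(|\varphi_n|,\sqrt\rho)$ and $\varphi_n\in C_c^\infty(\Omega)$ tends to $\sqrt\rho$ in $H^1$. Indeed, $s_n\to\sqrt\rho$ in $H^1$ and $\sqrt\rho\,\nabla\zeta_n=\nabla s_n-\zeta_n\nabla\sqrt\rho$. These $\zeta_n$ have compact support. In particular, $H^1$ functions with density at most $C\rho$ automatically lie in $H^1_0$.

The role that $H^1(\T)$ plays in Refs.~\cite{Sutter24,Sutter25} is taken over by the real vector space
\begin{equation}\label{eq:X}
\X=\{b(\varphi)-b(\chi)\mid\varphi,\chi\in\D\},\qquad
\|b\|_\X=\inf\bigl(\|\varphi\|_\rho^2+\|\chi\|_\rho^2\bigr),
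\end{equation}
where the infimum runs over all such representations of $b$. This is a norm, because it controls the $L^1$ norms of density and current. Let $\X_0$ be the subspace on which the density integrates to zero.

Adding $b(\varphi)$ to a pair is just a direct sum. To subtract $b(\chi)$, we complete $\chi$ to a pointwise multiple of $b_0$.

\begin{lemma}\label{lem:complete}
There are constants $\Lambda,C$ and a function $G\in L^2(\Omega)$ with the following property. For each $\chi\in\D$ with $2\Lambda|\chi|^2\leq\rho$ there is a $\chi^*\in\D$ such that, with $\alpha=(1-\Lambda|\chi|^2/\rho)^{1/2}$,
\begin{gather}
b_0=\alpha^2b_0+b(\chi)+b(\chi^*),\label{eq:complete}\\
|\chi^*|\leq C|\chi|,\qquad|\nabla\chi^*|+\sqrt\rho\,|\nabla\alpha|\leq C|\nabla\chi|+G|\chi|/\sqrt\rho .\label{eq:bounds}
\end{gather}
\end{lemma}

\begin{proof}
The function $e=\psi_0/\sqrt\rho$ has unit length and current $j/\rho$. By the product rule, $e\otimes e$ has unit length and current $2j/\rho$. Put
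\[
\chi^*=\overline\chi\oplus\sqrt2\,|\chi|\,e\otimes e .
\]
Then $b(\chi)+b(\chi^*)=(2|\chi|^2,0)+2|\chi|^2(1,2j/\rho)=4|\chi|^2b_0/\rho$. This is Eq.~\eqref{eq:complete} with $\Lambda=4$. Since $|\nabla\psi_0|^2=|\nabla\sqrt\rho|^2+\rho|\nabla e|^2$ and $\alpha^2\geq\frac12$, the chain rule gives Eq.~\eqref{eq:bounds} with $G=C|\nabla\psi_0|$.
\end{proof}

\begin{theorem}\label{th:subgrad}
The functional $F$ is bounded in a neighborhood of $b_0$ in $b_0+\X_0$. There is a linear functional $\ell$ on $\X$ with $\ell(b_0)=0$ such that
\begin{equation}\label{eq:VI}
\En(\Gamma)+\ell(b(\Gamma))\geq E
\end{equation}
for every state $\Gamma$ whose density is bounded by a multiple of $\rho$.
\end{theorem}

\begin{proof}
Let $b=b_0+b(\varphi)-b(\chi)\in b_0+\X_0$ with $\|\varphi\|_\rho^2+\|\chi\|_\rho^2\leq\delta$. For small $\delta$, Lemma~\ref{lem:complete} gives $b=b(\psi)$ with $\psi=\alpha\psi_0\oplus\varphi\oplus\chi^*$, and the $H^1$ norm of $\psi$ is bounded uniformly. Also $\|\psi\|^2=N$ and
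\[
\gamma_\psi\leq\tfrac12+\|\varphi\|^2+\|\chi^*\|^2\leq1 .
\]
Lemma~\ref{lem:fermi}(i), Eq.~\eqref{eq:KLMN} and $S\geq0$ now bound $F(b)$ from above.

A convex function that is bounded near a point of a normed space is continuous there and has a subgradient~\cite[Th.~2.14 and Prop.~2.36]{BP}. Let $\ell$ be the negative of a subgradient, extended to $\X=\X_0\oplus\R b_0$ by $\ell(b_0)=0$. Then Eq.~\eqref{eq:VI} follows from the subgradient inequality.
\end{proof}

\section{From the subgradient to potentials}\label{sec:cont}

The functional $\ell$ defines a Hermitian quadratic form $V(\chi)=\ell(b(\chi))$ on $\D$. Because the norm of $\X$ involves a supremum, $\ell$ could have a part that test functions do not detect. The next theorem excludes this.

\begin{theorem}\label{th:cont}
There is a constant $C$ such that
\begin{equation}\label{eq:lower}
V(\chi)\geq-C\|\chi\|_{H^1}^2\qquad\text{for all }\chi\in\D .
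\end{equation}
Moreover, $V$ is continuous under dominated convergence.
\end{theorem}

\begin{proof}
By homogeneity we may take $\|\chi\|_{H^1}^2=\frac12$. Let $t^2=1-\|\chi\|^2/N$. Lemma~\ref{lem:fermi}(i) applies to $\chi\oplus t\psi_0$ and yields a state $\Gamma$ with $\En(\Gamma)\leq C$ and $\ell(b(\Gamma))=V(\chi)$. So Eq.~\eqref{eq:lower} follows from Eq.~\eqref{eq:VI}.

Now $(V+C\|\cdot\|_{H^1}^2)^{1/2}$ is a seminorm. For continuity it is therefore enough to show $\limsup V(\chi_n)\leq0$ when $\chi_n\to0$ dominatedly. After multiplying the sequence by a small constant, Lemma~\ref{lem:complete} applies. By Eq.~\eqref{eq:bounds} and Lebesgue's theorem, $\chi_n^*\to0$ in $H^1$ and the functions $\alpha_n$ satisfy Eq.~\eqref{eq:cut}.

Let $\bPsi$ and $\psi$ belong to the minimizer $\Gamma_0$. Then $\bPsi_n=\prod_i\alpha_n(x_i)\bPsi$ converges to $\bPsi$ in $H^1$. Put $m_n=\|\bPsi_n\|^2$, and let $\Gamma_n$ be the state obtained by normalizing the density matrix of $\bPsi_n$. We have $m_n\to1$, $\Gamma_n\to\Gamma_0$ in trace norm, and $\Tr\{H_0\Gamma_n\}\to\Tr\{H_0\Gamma_0\}$. The entropy is lower semi-continuous in trace norm, so $\limsup\En(\Gamma_n)\leq E$. Equation~\eqref{eq:VI} then gives
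\begin{equation}\label{eq:liminf}
\liminf\ell(b(\Gamma_n))\geq0 .
\end{equation}

Set $\Pi_n=\prod_{i\geq2}\alpha_n(x_i)$ and $r_n(x)=\alpha_n(x)(1-\Pi_n^2)^{1/2}\psi(x)$. An amplitude is differentiated only in $x$, so $r_n\in\D$ and $r_n\to0$ in $H^1$. Furthermore, $\alpha_n^2b_0=m_nb(\Gamma_n)+b(r_n)$. Applying $\ell$ to Eq.~\eqref{eq:complete} yields
\[
V(\chi_n)=-m_n\ell(b(\Gamma_n))-V(r_n)-V(\chi_n^*).
\]
By Eqs.~\eqref{eq:lower} and \eqref{eq:liminf}, the upper limit of the right-hand side is at most zero.
\end{proof}

\begin{proposition}\label{prop:distr}
All pairs $(f,g)$ of real test functions and test vector fields lie in $\X$. The formula $\ell(f,g)=\langle u,f\rangle+\langle A,g\rangle$ defines distributions, and $u$, $A_k$ and $\dv A$ lie in the space \eqref{eq:class}.
\end{proposition}

The proof is in Appendix~\ref{app:distr}. The form \eqref{eq:form} of these potentials extends from $\Test$ to $\W_\rho$ by $\h(\Psi)=\langle\Psi,H_0\Psi\rangle+\ell(b(\Psi))$. Pure states have no entropy, so Eq.~\eqref{eq:VI} gives
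\begin{equation}\label{eq:semibounded}
\h(\Psi)\geq E\|\Psi\|^2\qquad\text{for all }\Psi\in\W_\rho .
\end{equation}

\begin{lemma}\label{lem:dense}
Each $\Psi\in\W_\rho$ is the limit of a sequence from $\Test$ both in $H^1$ and in the form norm. Hence $\W_\rho\subset\mathcal K$, with $\iota\Psi=\Psi$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:cont}, dominated convergence implies convergence in the form norm. Using the cutoffs $\zeta_n=s_n/\sqrt\rho$, we may therefore assume that $\Psi$ has compact support in $\Omega^N$ and bounded density. Mollify $\Psi$ with the same kernel in every variable. This preserves antisymmetry and, by Jensen's inequality, does not increase the supremum of the density. The supports stay in a compact set, where $\rho$ is bounded below. Thus the mollifications converge dominatedly.
\end{proof}

\section{Ground states and Gibbs states}\label{sec:states}

\begin{theorem}\label{th:states}
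At $T=0$ the minimizer $\Gamma_0$ is a ground-state ensemble of $H$. At $T>0$ it equals $\ee^{-H/T}/\Tr\ee^{-H/T}$.
\end{theorem}

\begin{proof}
Write $\Gamma_0=\sum_ip_i|\Psi_i\rangle\langle\Psi_i|$. Since $p_i\rho_{\Psi_i}\leq\rho$, each $\Psi_i$ lies in $\W_\rho$. The amplitudes of the partial sums converge dominatedly. With $\ell(b_0)=0$, Theorem~\ref{th:cont} gives
\begin{equation}\label{eq:sum}
\sum_ip_i\h(\Psi_i)=\Tr\{H_0\Gamma_0\}=E+TS(\Gamma_0).
\end{equation}

Let $T=0$. By Eqs.~\eqref{eq:semibounded} and \eqref{eq:sum}, the non-negative form $\h-E$ vanishes at each $\Psi_i$. The Cauchy--Schwarz inequality gives $\h(\Phi,\Psi_i)=E\langle\Phi,\Psi_i\rangle$ for all $\Phi\in\Test$. Lemma~\ref{lem:dense} and Eq.~\eqref{eq:graph} show that $H\Psi_i=E\Psi_i$, while $H\geq E$.

Let $T>0$. Take a normalized $\Phi\in\W_\rho$ and put $\Gamma_t=(1-t)\Gamma_0+t|\Phi\rangle\langle\Phi|$ for $0<t<1$. Relative entropy is non-negative, the logarithm is operator monotone, and $\Gamma_t\leq\Gamma_0+t$. Therefore
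\begin{align*}
S(\Gamma_t)&=-(1-t)\Tr\{\Gamma_0\log\Gamma_t\}-t\langle\Phi,\log(\Gamma_t)\Phi\rangle\\
&\geq(1-t)S(\Gamma_0)-t\langle\Phi,\log(\Gamma_0+t)\Phi\rangle .
\end{align*}
Inserting this into Eq.~\eqref{eq:VI} and dividing by $t$, we find
\[
\h(\Phi)\geq E-T\langle\Phi,\log(\Gamma_0+t)\Phi\rangle .
\]
Let $t\to0$. The right-hand side stays bounded only if $\Phi\perp\ker\Gamma_0$. As $\W_\rho$ is dense, the $\Psi_i$ form a basis of $\mathcal H$. With $E_i=E-T\log p_i$, monotone convergence shows that the form
\[
\mathfrak s(\Phi)=\h(\Phi)-\sum_iE_i|\langle\Psi_i,\Phi\rangle|^2
\]
is non-negative on $\W_\rho$. Equation~\eqref{eq:sum} says that $\sum_ip_i\mathfrak s(\Psi_i)=0$. Hence $\mathfrak s(\Phi,\Psi_i)=0$ for all $\Phi$, and $H\Psi_i=E_i\Psi_i$ as before. It follows that $\ee^{-H/T}=\ee^{-E/T}\Gamma_0$.
\end{proof}

\begin{remark}
If $\rho$ is also locally bounded, the $\Psi_i$ solve the Schr\"odinger equation in the ordinary sense of distributions. For $\Phi\in\Test$, the potential part of $\h(\Phi,\Psi_i)$ is
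\[
N\Bigl\langle u+\tfrac\ii2\dv A,\int\overline\Phi\,\Psi_i\Bigr\rangle+\ii N\Bigl\langle A,\int\nabla_1\overline\Phi\,\Psi_i\Bigr\rangle ,
\]
with integrals over the spins and $x_2,\dots,x_N$. These integrals are compactly supported functions in $H^1\cap L^\infty$, on which the space \eqref{eq:class} acts.
\end{remark}

\section{Regular densities and currents}\label{sec:regular}

In this section $\Omega=\T^d$, $T=0$, and
\begin{equation}\label{eq:pair}
W=\sum_{i<k}w(x_i-x_k),\qquad w\geq0\text{ even},\qquad\|w\varphi\|\leq C\|\varphi\|_{H^1}\ \text{ for }\varphi\in H^1(\T^d).
\end{equation}
By Hardy's inequality this includes the periodic Coulomb repulsion for $d=3$, after a constant is added.

\begin{theorem}\label{th:bounded}
If $\rho$ and $j$ are Lipschitz, then $|V(\varphi)|\leq C\|\varphi\|_{H^1}^2$ for smooth $\varphi$. Consequently $\h$ extends to a bounded form on $\W$, and the $\Psi_i$ minimize it among all normalized wave functions of finite kinetic energy.
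\end{theorem}

\begin{proof}
We first sharpen Eq.~\eqref{eq:lower}. Given a normalized scalar $\varphi\in\D$, choose $N-1$ orthonormal functions perpendicular to it in a fixed $N$-dimensional space of smooth functions. Form the spin-up determinant of these $N$ orbitals. Its interaction energy is at most the direct term, which is bounded because $w\in L^1$. So Eq.~\eqref{eq:semibounded} gives
\begin{equation}\label{eq:sharp}
\tfrac12\|\nabla\varphi\|^2+V(\varphi)\geq-C\|\varphi\|^2 .
\end{equation}
Summing over components, which Theorem~\ref{th:cont} permits, extends this to all of $\D$.

Let $f$ be real and smooth, $\theta=f^2/\rho$ and $\Theta=\sum_i\theta(x_i)$. Let $\bPsi$ and $\psi$ belong to $\Gamma_0$. The pair of $(1+t\Theta)^{1/2}\bPsi$ is $b_0+t\theta b_0+t(N-1)b(\chi)$. Here $\chi=\theta(x_2)^{1/2}\psi$ has $\|\chi\|^2=\|f\|^2$, and this term is absent for $N=1$. The form $\h-E$ is minimal at $t=0$, so its $t$-derivative vanishes:
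\begin{multline*}
0=\tfrac12\int\theta|\nabla\psi|^2+\tfrac14\int\nabla\theta\cdot\nabla\rho+\ell(\theta b_0)\\
+(N-1)\bigl(\tfrac12\|\nabla\chi\|^2+V(\chi)\bigr)+\langle\bPsi,\Theta W\bPsi\rangle-E\|f\|^2 .
\end{multline*}
With $W\geq0$ and Eq.~\eqref{eq:sharp}, this implies $\ell(\theta b_0)\leq C\|f\|_{H^1}^2$.

Equation~\eqref{eq:explicit} provides a Lipschitz amplitude $s$ with $b(s)=(1,2j/\rho)$. Then $V(f)+V(fs)=2\ell(\theta b_0)$, and Eq.~\eqref{eq:lower} yields $V(f)\leq C\|f\|_{H^1}^2$. For complex $\varphi$ we use
\[
V(\varphi)+V(\overline\varphi)=2V(\re\varphi)+2V(\im\varphi)
\]
and Eq.~\eqref{eq:lower} once more. Summing over components bounds $\h$ on $\Test$. By Lemma~\ref{lem:dense}, its continuous extension agrees with $\h$ on $\W_\rho$, and Eq.~\eqref{eq:semibounded} extends to $\W$.
\end{proof}

Form-bounded operators of this kind were characterized by Maz'ya and Verbitsky~\cite{MV}. Standard elliptic regularity gives nothing for them, since the relative bound can equal one. Instead we compare the minimizer with its translates, a device that Brenier~\cite{Brenier} used for the pressure in incompressible flows.

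\begin{theorem}\label{th:regular}
If $\rho$ and $j$ are smooth, then $\sum_ip_i\|\Psi_i\|_{H^s}^2<\infty$ for every $s<2$.
\end{theorem}

\begin{proof}
Let $\h_y(\Psi)$ be the value of $\h$ after all particles are translated by $y$. These forms are uniformly bounded on $\W$ and satisfy $\h_y\geq E$. Since $H_0$ is translation invariant,
\[
(\h_y-E)(\bPsi)=\langle u,\rho(\cdot-y)\rangle+\langle A,j(\cdot-y)\rangle .
\]
The right-hand side is smooth in $y$, non-negative, and zero at $y=0$. It is therefore at most $C|y|^2$.

Let $\eta_n(y)$ be the multiple of $\prod_k(\sin\pi ny_k/\sin\pi y_k)^2$ with $\|\eta_n\|=1$. Then $\eta_n^2$ is the Jackson kernel. It has degree below $2n$ in each variable and satisfies $\int|y|^2\eta_n^2\leq Cn^{-2}$. The average $\h_n=\int\eta_n(y)^2\h_y\,\mathrm dy$ is the form of $H_0+V_n$, where $V_n$ is the potential term of $u_n=u*\eta_n^2$ and $A_n=A*\eta_n^2$. We have $\h_n\geq E$ and $(\h_n-E)(\bPsi)\leq Cn^{-2}$. By the Cauchy--Schwarz inequality,
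\begin{equation}\label{eq:quasi}
\|(H_0+V_n-E)\bPsi\|_{H^{-1}}\leq C/n .
\end{equation}

Apply Theorem~\ref{th:bounded} to the translates of $\eta_n$ and of $\eta_n\ee^{2\pi\ii ny_k}$. This gives $|u_n|\leq Cn^2$ and $|u_n+2\pi nA_{n,k}|\leq Cn^2$. Thus $|A_n|\leq Cn$, and $|\dv A_n|\leq Cn^2$ by Bernstein's inequality. Consequently,
\begin{equation}\label{eq:Vn}
\|V_n\Phi\|\leq Cn\|\nabla\Phi\|+Cn^2\|\Phi\| .
\end{equation}

Let $P_M$ project onto the Fourier modes $k\in\Z^{Nd}$ with $|k|_\infty>M$, and put $t(M)=\|\nabla P_M\bPsi\|$. Then $\|P_M\bPsi\|\leq t(M)/M$, and $P_MV_n=P_MV_nP_{M/2}$ if $4n\leq M$. Test Eq.~\eqref{eq:quasi} with $P_M\bPsi$. Using $W\bPsi\in L^2$ and Eq.~\eqref{eq:Vn}, we obtain
\[
t(M)\leq\frac{C_1}{n}+\frac{C_1n}{M}\,t(M/2)
\]
with $C_1$ independent of $n$ and $M$. Fix a power of two $K\geq\max(4,4C_1)$ and take $n=M/K$ for dyadic $M\geq K$. Then
\[
Mt(M)\leq C_1K+\tfrac12\,\tfrac M2\,t(M/2).
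\]
So $t(M)\leq C/M$, and summation over dyadic shells proves the theorem.
\end{proof}

\section{Necessity of distributional vector potentials}\label{sec:example}

Take $N=1$, $W=0$, $T=0$ and $\Omega=\T^d$ with $d\geq2$. Here $x_1$ and $x_2$ denote the first two coordinates. Let $t(x_1)$ be the distance from $x_1$ to $\Z$, and consider the Lipschitz pair
\begin{equation}\label{eq:ex}
\rho=1,\qquad j_2=\frac{2\pi\ee^{4\pi t}}{1+\ee^{4\pi t}},\qquad j_k=0\quad(k\neq2).
\end{equation}
By Theorems~\ref{th:states} and \ref{th:bounded}, it is represented by form-bounded potentials.

\begin{proposition}\label{prop:ex}
Let $u,A$ be distributions whose energy form is bounded on $H^1$, and suppose that an ensemble of its minimizers has the pair \eqref{eq:ex}. Then $A\notin L^1$, and the potential energy does not satisfy the KLMN condition.
\end{proposition}

\begin{proof}
Put $\sigma=t'\in\{\pm1\}$ and
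\[
\varphi_k=\ee^{\theta_k(x_1)+2\pi\ii kx_2},\qquad\theta_k=2\pi kt-\tfrac12\log(1+\ee^{4\pi t}),\qquad k\in\Z .
\]
The amplitude $(\varphi_0,\varphi_1)$ has the pair \eqref{eq:ex}. For any amplitude $\psi$ with this pair, $D_k\psi=\partial_k\psi-\ii j_k\psi$ is the part of $\partial_k\psi$ orthogonal to $\psi$, and $\partial_1j_2=2\im\langle D_1\psi,D_2\psi\rangle$. Completing the square as in Belavin and Polyakov~\cite{BePo},
\[
|\nabla\psi|^2=|j|^2+\sigma\partial_1j_2+|D_1\psi+\ii\sigma D_2\psi|^2+\sum_{k>2}|\partial_k\psi|^2 .
\]
For $(\varphi_0,\varphi_1)$ the last two terms vanish, because $(\partial_1+\ii\sigma\partial_2)(\varphi_1/\varphi_0)=0$. So this amplitude has the least kinetic energy for its pair.

The potential energy of an amplitude depends only on its pair. Indeed, by continuity of translations in $H^1$, it is the limit of the potential energies for mollified $u$ and $A$. Therefore both $\varphi_0$ and $\varphi_1$ are ground states. Shift $u$ so that their energy is zero.

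Let $\bar u$ and $\bar A_2$ be the averages over $x_2,\dots,x_d$. Varying $\varphi_k$ by a real factor that depends on $x_1$ gives, for $k=0,1$,
\begin{equation}\label{eq:riccati}
2\pi^2k^2+\bar u+2\pi k\bar A_2=\tfrac12\bigl(\theta_k''+\theta_k'^2\bigr),\qquad\theta_k'=\sigma(2\pi k-j_2).
\end{equation}
Subtracting the two equations yields $\bar A_2=\frac12\sigma'-j_2=\delta_0-\delta_{1/2}-j_2$, so $A\notin L^1$. The terms $2\pi^2k^2$ on the two sides of Eq.~\eqref{eq:riccati} cancel, and the rest is affine in $k$. The equation thus holds for all $k$, which gives $\h(\varphi_k)=0$. But $\|\nabla\varphi_k\|\geq2\pi|k|\,\|\varphi_k\|$, and this rules out a relative form bound below one.
\end{proof}

\section{Spin densities and spin currents}\label{sec:spin}

To prescribe spin variables as well, regard an amplitude as a map $\psi(x):\C^2\to\ell^2$, with $|\psi|$ the Hilbert--Schmidt norm. Its pair now consists of the Hermitian $2\times2$ matrices
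\[
R=\psi^\dagger\psi,\qquad J_k=\tfrac1{2\ii}(\psi^\dagger\partial_k\psi-\partial_k\psi^\dagger\psi),
\]
whose traces are $\rho$ and $j_k$. The conjugate potentials are Hermitian matrices and include a Zeeman field and a spin-orbit coupling.

\begin{proposition}\label{prop:spin}
If $R\geq c\rho$ for some $c>0$, the first part of Theorem~\ref{th:main} holds for $(R,J)$ with matrix-valued potentials.
\end{proposition}

\begin{proof}
The operator $\gamma_\psi$ now acts on $L^2(\Omega;\C^2)$, and Appendix~\ref{app:distr} is applied along each spin direction. Apart from this, only Lemma~\ref{lem:complete} needs a new proof.

Let $\mathfrak A$ be the class of bounded Hilbert-space-valued functions $y$ with $\sqrt\rho\,\nabla y\in L^2$. By scaling, conjugation and direct sums, their scalar currents form a vector space. Each of these currents is carried by a function of unit length, since for $n>2\sup|y|^2$ the function
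\[
\bigl(n^{-1/2}y\oplus(1-|y|^2/n)^{1/2}\bigr)^{\otimes n}\in\mathfrak A
\]
has the same current as $y$.

Choose four rank-one projections $P_a=\xi_a\xi_a^\dagger$ that span the Hermitian matrices. Let $e=\psi_0/\sqrt\rho$, $\lambda=6/c$ and $r=(\lambda e^\dagger e-1-\sum_aP_a)^{1/2}$. Then $r\geq1$ and $r\in\mathfrak A$. Expand $\lambda J(e)-J(r)=\sum_ag_aP_a$. Each $g_a$ is a linear combination of the scalar currents of the functions $e\xi_{a'}$ and $r\xi_{a'}$. So it is the current of some $y_a\in\mathfrak A$ of unit length. Then $s=r\oplus\bigoplus_ay_a\xi_a^\dagger$ satisfies $b(s)+(1,0)=\lambda b(e)$.

Let $\tau_0=1$ and let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. Since $\sum_a\tau_aM\tau_a=2\Tr M$, the pairs of the eight amplitudes $\chi\tau_a$ and $\overline\chi\tau_a$ add up to $4|\chi|^2(1,0)$. Let $\chi^*$ be the direct sum of $2|\chi|s$ and the seven of them other than $\chi\tau_0$. Then Eqs.~\eqref{eq:complete} and \eqref{eq:bounds} hold with $\Lambda=4\lambda$.
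\end{proof}

\section{Summary and outlook}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:min} gives a minimizer $\Gamma_0$ with the prescribed pair. Theorem~\ref{th:subgrad} and Proposition~\ref{prop:distr} give potentials in the space \eqref{eq:class}. Their form is bounded below by Eq.~\eqref{eq:semibounded}, so $H$ is defined. By Theorem~\ref{th:states}, $\Gamma_0$ is a ground-state ensemble or the Gibbs state of $H$, and Lemma~\ref{lem:dense} approximates its eigenstates. The last two claims are Theorems~\ref{th:bounded} and \ref{th:regular}.
\end{proof}

The hypotheses on $(\rho,j)$ do not involve $W$. In particular, take any interacting state on $\R^d$ with finite kinetic energy and continuous density, and apply the theorem with $W=0$ and $\Omega=\{\rho>0\}$. This yields an exact ensemble Kohn--Sham system for its density and current.

The result has limits. It concerns ensembles, and we do not claim that the potentials are unique, which is false in general for ground states in CDFT~\cite{CV}. The form $\h$ is not shown to be closable, although the occupied states are reached from test functions without loss of energy. The original potential $v=u-\frac12|A|^2$ is defined only if $A$ is locally square integrable, and Proposition~\ref{prop:ex} shows that this fails for some Lipschitz pairs. We have not decided whether smooth pairs always admit a vector potential that is a function. A natural next step would be the endpoint $s=2$ in Theorem~\ref{th:regular}, which would place the potential term of the Schr\"odinger equation in $L^2$.

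\appendix
\section{Proof of Proposition~\ref{prop:min}}\label{app:min}

For $T=0$, Eq.~\eqref{eq:KLMN} shows that $\En$ is finite, bounded below, and controls the kinetic energy. It is lower semi-continuous in trace norm because $H_0$ is self-adjoint and bounded below.

For $T>0$ the domain is bounded, and Eq.~\eqref{eq:KLMN} with the min-max principle gives $\Tr\ee^{-\beta H_0}<\infty$ for all $\beta>0$. The Gibbs variational principle at temperature $2T$ yields $TS(\Gamma)\leq\frac12\Tr\{H_0\Gamma\}+C$. So $\En$ is again finite, bounded below, and controls the kinetic energy. Up to a constant it is $T$ times the relative entropy with respect to the Gibbs state of $H_0$, and hence lower semi-continuous.

Let $\Gamma_n$ be a minimizing sequence with pair $b=(\rho,j)$. Choose a continuous $U\geq0$ with $\int U\rho<\infty$ that tends to infinity at infinity, or $U=0$ if $\Omega$ is bounded. The Dirichlet operator $B=1-\Delta+\sum_iU(x_i)$ has compact inverse, and $B^{1/2}\Gamma_nB^{1/2}$ is bounded in trace norm. Pass to a weak-$*$ convergent subsequence. As $B^{-1/2}$ is compact, $\Gamma_n$ converges in trace norm to a state $\Gamma$, whose density is $\rho$. For bounded $g$ the operator $B^{-1/2}g(x_i)\cdot\nabla_iB^{-1/2}$ is compact, so the current of $\Gamma$ is $j$. By lower semi-continuity, $\Gamma$ is a minimizer. \qed

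\section{Proof of Proposition~\ref{prop:distr}}\label{app:distr}

Let $f$ be a real test function, and let the real function $\zeta\in C_c^\infty(\Omega)$ equal one near its support. With $U_k=\ee^{2\pi\ii x_k}$ and the unit vectors $\hat e_k$,
\begin{align*}
4(f,0)&=b(\zeta+f)-b(\zeta-f),\\
4(f,2\pi f\hat e_k)&=b\bigl((\zeta+f)U_k\bigr)-b\bigl((\zeta-f)U_k\bigr),\\
2(0,\nabla f)&=b(\zeta+\ii f)-b(\zeta-\ii f).
\end{align*}
Thus all pairs of test functions lie in $\X$. Let $\lambda$ be one of the functionals $u$, $A_k$ or $\dv A$, multiplied by a smooth cutoff in $\Omega$. By these identities and Theorem~\ref{th:cont}, $\lambda(f_n)\to0$ whenever the test functions $f_n$ are uniformly bounded and tend to zero in $H^1$. Arguing by contradiction, we get constants $C_n$ with
\[
|\lambda(f)|\leq2^{-n}\|f\|_\infty+C_n\|f\|_{H^1}.
\]
The Hahn--Banach theorem gives $\lambda=\mu_n+\nu_n$, where $\mu_n$ is a measure of total variation at most $2^{-n}$ and $\nu_n\in H^{-1}$.

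The last step follows Boccardo, Gallou\"et and Orsina~\cite{BGO}. The measure $\mu_n-\mu_{n+1}$ lies in $H^{-1}$. A sufficiently fine mollification of it has $L^1$ norm at most $2^{1-n}$ and differs from it by at most $2^{-n}$ in $H^{-1}$. Summing over $n\geq0$ shows that $\mu_0$, and hence $\lambda$, lies in $L^1+H^{-1}$. A partition of unity completes the proof. \qed

\end{document}
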